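\documentclass{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Spinc}{{\rm Spin^c}}
\newcommand{\slice}[1]{\|#1\|^{\partial}_{Y\times I}}

\begin{document}

\title{Rational slice genus and the trace of a large surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Yang bounded the rational slice genus of a knot in a rational homology
3-sphere from below, both by a difference of $d$-invariants and by a $\nu^+$
invariant, and showed that the bounds are sharp for Floer simple knots. We give a
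short proof of these results. A slice surface is closed up inside the trace of one
large surgery, and the closed surface is treated as in Ozsv\'ath and Szab\'o's proof
of the Thom conjecture. The $d$-invariant inequality needs no knot Floer homology. The
argument also applies when the boundary is an arbitrary closed braid, which answers a
question of Hedden and Raoux.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of Wu and Yang's solution \cite{WY} to a 4-dimensional
minimal genus problem for knots in rational homology spheres, and then removes the
boundary condition from their $d$-invariant bound.

Fix an oriented knot $K$ of order $p$ in a rational homology 3-sphere $Y$, with tubular
neighborhood $N(K)$ and exterior $M$. The classes in $H_1(\partial M;\Z)$ that vanish
in $M$ are the multiples of a single class $k\lambda_r$, which is homologous to $p[K]$
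in $N(K)$. Here $k>0$, and the primitive class $\lambda_r$ is the \emph{rational
longitude}. Consider compact, connected, oriented surfaces whose boundary lies on
$\partial M$ and represents $k\lambda_r$. Such a surface is a \emph{rational Seifert
surface} if it is properly embedded in $M$. It is a \emph{Seifert framed rational slice
surface} if it is embedded in $Y\times I$, where $K$ is placed in $Y\times\{1\}$, and
meets $N(K)$ only along its boundary. Minimizing over surfaces $S$ of the first kind
and $F$ of the second kind gives the \emph{rational Seifert genus} and the
\emph{rational slice genus}
\[
\|K\|_Y=\min_S\frac{-\chi(S)}{2p},\qquad \slice{K}=\min_F\frac{-\chi(F)}{2p}.
\]
In particular $\slice{K}\le\|K\|_Y$.

Turaev \cite{Tur} studied the least rational Seifert genus in a given homology class.
Ni and Wu \cite{NW} bounded it using the number
\[
\Delta(Y,K)=\max_{\fs\in\Spinc(Y)}\bigl\{d(Y,\fs)-d(Y,\fs+PD[K])\bigr\},
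\]
which depends only on $Y$ and $[K]$. They proved $\Delta(Y,K)\le 2\|K\|_Y+1$, with
equality when $K$ is \emph{Floer simple}, meaning that $\widehat{HFK}(Y,K)$ has rank
$|H_1(Y;\Z)|$. Levine, Ruberman and Strle \cite{LRS} obtained a 4-dimensional version
for classes of order two. The general case is the main theorem of Wu and Yang.

\begin{theorem}[{\cite[Theorem 1.3]{WY}}]\label{main}
Every knot $K$ in a rational homology 3-sphere $Y$ satisfies
\[
\Delta(Y,K)\le 2\slice{K}+1 .
\]
If $K$ is Floer simple, then equality holds, and no knot homologous to $K$ has smaller
rational slice genus.
\end{theorem}

They deduce it from a sharper bound, in terms of a generalization of the $\nu^+$
invariant of Hom and Wu \cite{HW}. The definition is recalled in
Section~\ref{sec:proof}, and recent applications can be found in \cite{PWY}.

\begin{theorem}[{\cite[Theorem 1.4]{WY}}]\label{nu}
Every knot $K$ in a rational homology 3-sphere $Y$ satisfies
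\[
\nu^+(Y,K)=\max_{\fs\in\Spinc(Y)}\nu^+_{\fs}(Y,K)\le\slice{K}+\frac12 ,
\]
with equality if $K$ is Floer simple.
\end{theorem}

The proof in \cite{WY} closes up $F$ by disjoint disks. This forces the surgery slope
to be $\lambda_r$, so one must first turn $\lambda_r$ into a framing by a connected sum
with a knot in a lens space. The surgered manifold has $b_1=1$ and is studied through a
completed, circular mapping cone. Three cases arise, the last of which requires a
splitting theorem of Hom \cite{Hom} and the $\tau$-invariant bound of Hedden and Raoux
\cite{HR}.

All of these steps can be avoided by closing up $F$ with a surface of large genus
instead. The outline is as follows.
\begin{enumerate}
\item Attach a 2-handle along $K$ with a large framing. Seen from the handle,
$\partial F$ is a $(p,q)$ torus link. Its Seifert surface completes $F$ to a closed
surface $\Sigma$ of square $pq$.
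\item The trace of the surgery is positive definite, which gives an inequality between
the $d$-invariants of its two ends. The complement of $\Sigma$ gives the opposite
inequality for a range of $\Spinc$ structures.
\item The term $pq$ cancels between $[\Sigma]^2$ and $\chi(\Sigma)$, and the resulting
range is exactly the one needed for both theorems.
\end{enumerate}
Knot Floer homology enters only afterwards, to interpret $\nu^+$ and to treat Floer
simple knots. No result of \cite{WY} or \cite{HR} is used.

The method of step (2) is Ozsv\'ath and Szab\'o's, from their proof of the Thom
conjecture \cite[Section 9]{OSa}. Rasmussen \cite[Theorem 2.3]{Ras} applied it to
surgery traces of knots in $S^3$, and a close relative of
Proposition~\ref{adjunction} below is \cite[Lemma 2.2]{ST}; see also \cite{Bat}. The
argument of \cite{LRS} likewise removes a surface, in their case a non-orientable one,
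and Raoux \cite{Rao} closes up slice surfaces in surgery traces to study
$\tau$-invariants. The point added here is that the torus link cap makes this method
sharp for knots of every order.

The cap can also be built when $\partial F$ is not a torus link. Hedden and Raoux
\cite[Section 1.2]{HR} consider the invariant
\[
\|K\|_{Y\times I}=\inf_{m,\,F}\frac{\chi^-(F)}{2m},
\]
where $F\subset Y\times I$ is a properly embedded compact oriented surface without
closed components, $\partial F$ is any closed $m$-braid in $N(K)$, and $\chi^-$ is the
sum of $\max\{-\chi,0\}$ over components. They ask in \cite[Section 1.1]{HR} whether
Floer simple knots minimize it within their homology classes. The answer is yes.

\begin{theorem}\label{braid}
Every knot $K$ in a rational homology 3-sphere $Y$ satisfies
$\Delta(Y,K)\le 2\|K\|_{Y\times I}+1$. If $K$ is Floer simple and $[K']=[K]$, then
$\|K\|_{Y\times I}\le\|K'\|_{Y\times I}$.
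\end{theorem}

\subsection{Organization}
Section~\ref{sec:adj} derives an adjunction inequality from two results of \cite{OSa}.
Section~\ref{sec:trace} constructs $\Sigma$ and proves the inequality of
Theorem~\ref{main}. Section~\ref{sec:proof} completes the proofs of
Theorems~\ref{main} and~\ref{nu}. Section~\ref{sec:braid}, on which nothing earlier
depends, proves Theorem~\ref{braid}.

\subsection{Notation}
Manifolds and embeddings are smooth and oriented, and Floer homology has coefficients
in $\mathbb{F}=\Z/2$. A $\Spinc$ structure and its restrictions share one symbol, and
$J$ denotes conjugation. The right-handed meridian of $K$ is $\mu$, and $Y_\lambda$ is
the result of surgery on $K$ with framing $\lambda$. We use the symmetries
$d(-Y,\fs)=-d(Y,\fs)$ and $d(Y,J\fs)=d(Y,\fs)$ freely. By the second one, the
involution $\fs\mapsto J(\fs+PD[K])$ changes the sign of $d(Y,\fs)-d(Y,\fs+PD[K])$, so
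\begin{equation}\label{sym}
\min_{\fs\in\Spinc(Y)}\bigl\{d(Y,\fs)-d(Y,\fs+PD[K])\bigr\}=-\Delta(Y,K).
\end{equation}

\section{Correction terms and adjunction inequality}\label{sec:adj}

This section concerns closed surfaces in a definite cobordism. We begin with the two
results that we quote.

A closed 3-manifold $Z$ with vanishing triple cup product has standard $HF^\infty$, and
so has a \emph{bottom correction term} $d_b(Z,\mathfrak t)$ for each torsion $\Spinc$
structure $\mathfrak t$. It is additive under connected sum and agrees with $d$ when
$b_1(Z)=0$; see \cite[Section 9]{OSa} and \cite[Section 3]{LRS}.

\begin{theorem}[{\cite[Theorem 9.15]{OSa}}]\label{definite}
Let $X$ be a compact connected 4-manifold with $b_1(X)=b_2^+(X)=0$, whose boundary
components $Z_i$ have vanishing triple cup product. If $\fv\in\Spinc(X)$ is torsion on
$\partial X$, then
\[
c_1(\fv)^2+b_2^-(X)\le\sum_i\bigl(4d_b(Z_i,\fv)+2b_1(Z_i)\bigr).
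\]
\end{theorem}

The reference assumes that $\partial X$ is connected. To reduce to that case, delete
neighborhoods of arcs joining the $Z_i$. This replaces the boundary by their connected
sum and does not change $b_1(X)$, $b_2^{\pm}(X)$ or $c_1(\fv)^2$.

Now let $P$ be the disk bundle of Euler number $-n<0$ over a closed surface of genus
$g$. Since $H^1(\partial P;\Q)$ is pulled back from the base, $\partial P$ has
$b_1=2g$ and vanishing triple cup product.

\begin{theorem}[{\cite[Lemma 9.17]{OSa}}]\label{bundle}
Suppose that $n>2g$, and let $\fu\in\Spinc(P)$ be such that $c_1(\fu)$ evaluates to
$2g-n$ on the zero section. Then $d_b(\partial P,\fu)=\frac14-\frac{g^2}{n}-\frac n4$.
Equivalently,
\[
4d_b(\partial P,\fu)+2b_1(\partial P)=1-\frac{(n-2g)^2}{n}.
\]
\end{theorem}

Let $W$ be a cobordism from $Y_0$ to $Y_1$, both rational homology spheres, with
$b_1(W)=0$ and $b_2(W)=b_2^+(W)=1$. For $\fv\in\Spinc(W)$, set
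\[
\delta(\fv)=\frac{d(Y_0,\fv)-d(Y_1,\fv)}{2}+\frac{c_1(\fv)^2-1}{8}.
\]

\begin{proposition}\label{adjunction}
We have $\delta(\fv)\ge0$ for every $\fv$. Moreover, $\delta(\fv)=0$ if the interior of
$W$ contains a closed connected surface $\Sigma$ with
\begin{equation}\label{hyp}
0<-\langle c_1(\fv),[\Sigma]\rangle<[\Sigma]^2+\chi(\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
Theorem~\ref{definite} for $-W$ reads $1-c_1(\fv)^2\le 4d(Y_0,\fv)-4d(Y_1,\fv)$, which
is the first claim.

Assume \eqref{hyp}, and put $n=[\Sigma]^2$ and $c=-\langle c_1(\fv),[\Sigma]\rangle$.
As $c\neq0$, the class $[\Sigma]$ spans $H_2(W;\Q)$. Hence $n>0$, the class $c_1(\fv)$
equals $-\frac cn PD[\Sigma]$ rationally, and $c_1(\fv)^2=c^2/n$. Since $c_1(\fv)$ is
characteristic, $c\equiv n\pmod 2$, so \eqref{hyp} gives $c\le n-2g(\Sigma)$. After
adding trivial handles to $\Sigma$, we may assume that its genus $g$ satisfies
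$c=n-2g$.

Let $X$ be the complement of an open tubular neighborhood of $\Sigma$. The map
$H_2(W;\Q)\to H_2(W,X;\Q)\cong\Q$ is intersection with $\Sigma$ and is therefore onto.
So $H_1(X;\Q)$ injects into $H_1(W;\Q)=0$. Every class in $H_2(X;\Q)$ is orthogonal to
$[\Sigma]$, hence zero in $H_2(W;\Q)$, so the intersection form of $X$ vanishes. Also,
$c_1(\fv)$ is torsion on $X$, because $PD[\Sigma]$ restricts to zero there.

Finally, $\partial X=Y_1\sqcup-Y_0\sqcup\partial P$, where $P$ is the neighborhood of
$\Sigma$ with its orientation reversed, and so has Euler number $-n$.
Theorems~\ref{definite} and~\ref{bundle} now give
\[
0\le 4d(Y_1,\fv)-4d(Y_0,\fv)+1-\frac{c^2}{n}=-8\delta(\fv).\qedhere
\]
\end{proof}

\section{The rational slice genus bound from the surgery trace}\label{sec:trace}

Here we apply Proposition~\ref{adjunction} to the trace of a surgery on $K$.

\subsection{$\Spinc$ structures on the trace}
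Given a framing $\lambda$, write
\[
k\lambda_r=p\lambda-q\mu,\qquad \ell=q/p .
\]
Thus $\ell$ is the rational linking number of $K$ with $\lambda$. It increases by one
when $\lambda$ is replaced by $\lambda+\mu$, and we always take $\ell>0$. Let $W$ be
the cobordism from $Y$ to $Y_\lambda$ obtained by attaching a 2-handle to $Y\times I$
along $K\times\{1\}$ with framing $\lambda$.

Let $D$ be the union of $K\times I$ with the core of the handle, oriented compatibly
with $K$, so that $PD[D]$ restricts to $PD[K]$ on $Y$. It restricts to zero on
$Y_\lambda$. Let $\sigma\in H_2(W;\Q)$ be the class that maps to $[D]\in H_2(W,Y;\Q)$,
and let $D^*$ be the cocore, oriented so that $\sigma\cdot[D^*]=1$. Then $\sigma$ spans
$H_2(W;\Q)$ and $\sigma^2=\sigma\cdot[D]=\ell$. So $W$ is a cobordism of the kind
considered in Section~\ref{sec:adj}, with $Y_0=Y$ and $Y_1=Y_\lambda$.

For $\fv\in\Spinc(W)$, define $a(\fv)\in\Q$ and $\fv'\in\Spinc(W)$ by
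\[
\langle c_1(\fv),\sigma\rangle=2a(\fv)-\ell,\qquad \fv'=\fv+PD[D].
\]
Every $\fs\in\Spinc(Y)$ extends over $W$, because $H^3(W,Y)=0$. Adding $PD[D^*]$ to an
extension gives another extension and raises $a$ by one. Hence \emph{every half-open
interval of length one contains $a(\fv)$ for some extension $\fv$ of $\fs$.}

If $\fv$ extends $\fs$, then $\fv'$ extends $\fs+PD[K]$ and agrees with $\fv$ on
$Y_\lambda$. Furthermore,
\[
c_1(\fv')^2-c_1(\fv)^2=\frac{(2a(\fv)+\ell)^2-(2a(\fv)-\ell)^2}{\ell}=8a(\fv).
\]
Subtracting the definitions of $\delta(\fv)$ and $\delta(\fv')$, we obtain
\begin{equation}\label{difference}
\frac{d(Y,\fs)-d(Y,\fs+PD[K])}{2}=a(\fv)+\delta(\fv)-\delta(\fv').
\end{equation}

\subsection{Closing up a slice surface}

\begin{proposition}\label{key}
Let $\rho=\slice{K}+\frac12$, and choose $\lambda$ with $\ell>2\rho$. Then
$\delta(\fv)=0$ whenever $\rho-1<a(\fv)\le\rho$.
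\end{proposition}

\begin{proof}
Take a Seifert framed rational slice surface $F$ realizing the minimum, so that
$\chi(F)=p-2p\rho$, and push its interior into the interior of $Y\times I$. We may
assume that $\partial F$ consists of coherently oriented parallel curves. Indeed,
innermost inessential curves can be capped by disks, and adjacent curves of opposite
orientation can be joined by annuli, at successive levels of a collar of
$Y\times\{1\}$. Neither operation lowers $\chi(F)$.

The torus $\partial N(K)$ is a Heegaard torus for the 3-sphere that bounds the
2-handle, with $\mu$ bounding a disk on one side and $\lambda$ on the other. In this
3-sphere, $\partial F$ is therefore a $(p,\pm q)$ torus link. Seifert's algorithm,
applied to its standard $p$-strand diagram, gives a connected surface $T$ made of $p$
disks and $q(p-1)$ bands. Push the interior of $T$ into the handle and let
$\Sigma=F\cup T$.

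The closed connected surface $\Sigma$ has algebraic intersection $\pm p$ with $D^*$,
and we orient it so that $[\Sigma]=p\sigma$. Then $[\Sigma]^2=p^2\ell=pq$, and
\begin{align*}
[\Sigma]^2+\chi(\Sigma)&=pq+\chi(F)+p-q(p-1)=p(\ell-2\rho+2),\\
-\langle c_1(\fv),[\Sigma]\rangle&=p(\ell-2a(\fv)).
\end{align*}
So \eqref{hyp} says exactly that $\rho-1<a(\fv)<\ell/2$, and
Proposition~\ref{adjunction} applies.
\end{proof}

\begin{corollary}\label{dbound}
$\Delta(Y,K)\le 2\slice{K}+1$.
\end{corollary}

\begin{proof}
With $\rho$ and $\lambda$ as above, extend a given $\fs$ to some $\fv$ with
$\rho-1<a(\fv)\le\rho$. Then $\delta(\fv)=0$ and $\delta(\fv')\ge0$, so the right side
of \eqref{difference} is at most $\rho$.
\end{proof}

\section{The proof of main theorems}\label{sec:proof}

It remains to express Proposition~\ref{key} in terms of $\nu^+$ and to show that Floer
simple knots give equality. We follow the conventions of \cite{HL}, as does \cite{WY}.

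\subsection{Large surgeries and the $\nu^+$ invariant}
A relative $\Spinc$ structure $\xi$ on $(Y,K)$ is determined by its underlying
structure $\fs\in\Spinc(Y)$ and its Alexander grading $A(\xi)$. For fixed $\fs$, the
gradings form a coset of $\Z$ in $\Q$. Let $C=CFK^\infty(Y,K,\fs)$, with filtrations
$i$ and $j$. The complex $A_\xi^+=C\{i\ge0\text{ or }j\ge A(\xi)\}$ has two projections
\[
v_\xi^+\colon A_\xi^+\to C\{i\ge0\}=CF^+(Y,\fs),\qquad
h_\xi^+\colon A_\xi^+\to C\{j\ge A(\xi)\}\simeq CF^+(Y,\fs+PD[K]).
\]
On the towers in homology they act as $U^{V_\xi}$ and $U^{H_\xi}$, for integers
$V_\xi,H_\xi\ge0$. By definition,
\[
\nu^+_\fs(Y,K)=\min\{A(\xi)\mid \xi\text{ lies over }\fs\text{ and }V_\xi=0\}.
\]

We need the large surgery theorem of Ozsv\'ath and Szab\'o \cite[Theorem 4.1]{OSr}, in
the form given by Hedden and Levine.

\begin{theorem}[{\cite[Section 4 and Theorem 5.8]{HL}}]\label{large}
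For each $\xi$ over $\fs$ there is a unique $\fv\in\Spinc(W)$ extending $\fs$ with
$a(\fv)=A(\xi)$. If $\ell$ is sufficiently large and $|A(\xi)|<\ell/2$, then
$A_\xi^+$ is quasi-isomorphic to $CF^+(Y_\lambda,\fv)$ over $\mathbb F[U]$. Under this
identification, $v_\xi^+$ and $h_\xi^+$ are the maps induced by the cobordism $-W$ from
$Y_\lambda$ to $Y$, equipped with $\fv$ and $\fv'$ respectively.
\end{theorem}

The first of these cobordism maps has degree $(1-c_1(\fv)^2)/4$, where the square is
computed in $W$ \cite[Theorem 7.1]{OSc}. It carries the tower element of degree
$d(Y_\lambda,\fv)+2V_\xi$ to the one of degree $d(Y,\fs)$, and likewise for the second
map. So for any fixed $\xi$ and all large $\ell$,
\begin{equation}\label{VH}
V_\xi=\delta(\fv),\qquad H_\xi=\delta(\fv').
\end{equation}
Equation \eqref{difference} then shows that every $\xi$ over $\fs$ satisfies
\begin{equation}\label{middle}
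\frac{d(Y,\fs)-d(Y,\fs+PD[K])}{2}=A(\xi)+V_\xi-H_\xi .
\end{equation}
This identity, and the way it is applied to Floer simple knots below, come from
\cite[Sections 2 and 3]{WY}.

The last ingredient is Ni's theorem that knot Floer homology detects the rational
Seifert genus.

\begin{theorem}[{\cite[Theorem 1.1]{Ni}; see \cite[Theorem 2.2]{NW}}]\label{detect}
Let $A_{\max}$ and $A_{\min}$ be the largest and smallest Alexander gradings in which
$\widehat{HFK}(Y,K)$ is nonzero. Then $A_{\max}-A_{\min}=2\|K\|_Y+1$.
\end{theorem}

\subsection{The proof of Theorems \ref{main} and \ref{nu}}

\begin{proof}
Let $\rho=\slice{K}+\frac12$. Given $\fs$, pick $\xi$ over $\fs$ with
$\rho-1<A(\xi)\le\rho$, and then take $\ell$ large. By \eqref{VH} and
Proposition~\ref{key} we have $V_\xi=0$, so $\nu^+_\fs(Y,K)\le\rho$. On the other hand,
\eqref{middle} for the $\xi$ that realizes $\nu^+_\fs(Y,K)$ gives
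$d(Y,\fs)-d(Y,\fs+PD[K])\le2\nu^+_\fs(Y,K)$. Maximizing over $\fs$,
\begin{equation}\label{chain}
\Delta(Y,K)\le 2\nu^+(Y,K)\le 2\slice{K}+1\le 2\|K\|_Y+1 .
\end{equation}

Now suppose that $K$ is Floer simple. Over each $\fs$, the group $\widehat{HFK}(Y,K)$
has rank at least one, hence exactly one. Let $\xi_\fs$ be the relative $\Spinc$
structure supporting it. Then $CFK^\infty(Y,K,\fs)$ reduces to a single generator over
$\mathbb F[U,U^{-1}]$, at filtration level $(0,A(\xi_\fs))$. Both projections of
$A^+_{\xi_\fs}$ are therefore quasi-isomorphisms, so $V_{\xi_\fs}=H_{\xi_\fs}=0$, and
\eqref{middle} becomes
\[
2A(\xi_\fs)=d(Y,\fs)-d(Y,\fs+PD[K]).
\]
With \eqref{sym}, this yields $A_{\max}-A_{\min}=\Delta(Y,K)$. By
Theorem~\ref{detect}, the two ends of \eqref{chain} agree, so equality holds
throughout. Finally, if $[K']=[K]$, then
\[
2\slice{K'}+1\ge\Delta(Y,K')=\Delta(Y,K)=2\slice{K}+1.\qedhere
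\]
\end{proof}

\begin{remark}
The same argument recovers Ni and Wu's bound for $\|K\|_Y$ and its sharpness for Floer
simple knots, since these are the outer terms of \eqref{chain}.
\end{remark}

\section{Slice surfaces with braided boundary}\label{sec:braid}

For a general braid, the computation in Proposition~\ref{key} acquires a writhe term.
Hedden and Raoux \cite{HR} eliminate the corresponding term by subtracting two
$\tau$-invariants. Here it is enough to choose the orientation of $Y$.

\begin{proof}[Proof of Theorem \ref{braid}]
Let $F$ be a surface as in the definition of $\|K\|_{Y\times I}$. A framing $\lambda$
presents $\partial F$ as the closure of an $m$-strand braid $\beta_\lambda$, of writhe
$w_\lambda$. Replacing $\lambda$ by $\lambda+\mu$ multiplies $\beta_\lambda$ by a
negative full twist, so
\[
e=w_\lambda+m(m-1)\ell
\]
is independent of $\lambda$. Reversing the orientation of $Y$ changes the signs of
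writhes and linking numbers, hence of $e$. By \eqref{sym} it preserves $\Delta(Y,K)$.
We may thus assume that $e\ge0$.

The negative full twist is central, and it can be written as a negative word beginning
with the inverse of any chosen generator. So for large $\ell$ the braid $\beta_\lambda$
is a negative word involving every generator, with $-w_\lambda$ letters. In the
boundary of the 2-handle, $\partial F$ is the closure of this braid or its mirror
image, and Seifert's algorithm gives a connected surface $T$ with
$\chi(T)=m+w_\lambda$.

As $F$ has no closed components, $\Sigma=F\cup T$ is connected. Orient it so that
$[\Sigma]=m\sigma$, and put $\rho=(m-\chi(F))/2m$. Then
\begin{align*}
[\Sigma]^2+\chi(\Sigma)&=m^2\ell+\chi(F)+m+w_\lambda=m(\ell-2\rho+2)+e,\\
-\langle c_1(\fv),[\Sigma]\rangle&=m(\ell-2a(\fv)).
\end{align*}
Since $e\ge0$, condition \eqref{hyp} holds when $\rho-1<a(\fv)\le\rho<\ell/2$. The
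proof of Corollary~\ref{dbound} now gives
\[
\Delta(Y,K)\le2\rho=1-\frac{\chi(F)}{m}\le 1+\frac{\chi^-(F)}{m},
\]
and taking the infimum proves the first claim.

Let $K$ be Floer simple and $[K']=[K]$. Pushing a minimal rational Seifert surface into
$Y\times I$ shows that $\|K\|_{Y\times I}\le\max\{\|K\|_Y,0\}$. By
Section~\ref{sec:proof} and the first claim,
\[
2\|K\|_Y+1=\Delta(Y,K')\le2\|K'\|_{Y\times I}+1 .
\]
Since also $\|K'\|_{Y\times I}\ge0$, we conclude that
$\|K\|_{Y\times I}\le\|K'\|_{Y\times I}$.
\end{proof}

\end{document}
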